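# The sharp Grothendieck inequality for JB\*-triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Haagerup's noncommutative Grothendieck inequality holds for all JB\*-triples with the same optimal constant as for C\*-algebras. In particular, every operator from a JB\*-triple to the dual of a JB\*-triple factors through a Hilbert space with constant 2. We show that 2 is optimal even for this weaker statement, already for finite-dimensional C\*-algebras. We also decide the two inequalities announced by Barton and Friedman in 1987, including their constants. Their bilinear inequality is true, with any constant greater than 3. Their little inequality holds with every constant greater than $\sqrt2$, but is false with the announced constant $\sqrt2$, even for the hyperfinite II$_1$ factor.

## 1. Introduction

All Banach spaces are complex and nonzero. A *JB\*-triple* is a Banach space $E$ with a continuous product $\{x,y,z\}=L(x,y)z$, symmetric and bilinear in $x,z$ and conjugate-linear in $y$. The axioms are that $L(x,x)$ is hermitian with nonnegative spectrum, that $\|\{x,x,x\}\|=\|x\|^3$, and that
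$$[L(a,b),L(x,y)]=L(\{a,b,x\},y)-L(x,\{b,a,y\}).\tag{1}$$
By Kaup's theorem [K], these are exactly the Banach spaces whose open unit ball is a bounded symmetric domain. They include JB\*-algebras, Hilbert spaces, and C\*-algebras with $\{x,y,z\}=\frac12(xy^*z+zy^*x)$.

Let $\mathcal S(E)$ be the state space of the Banach algebra $B(E)$, that is, the set of $\omega\in B(E)^*$ with $\|\omega\|=\omega(I)=1$. For $\omega\in\mathcal S(E)$ and $\varphi\in E^*$ there are Hilbertian seminorms
$$\|x\|_\omega^2=\omega(L(x,x)),\qquad \|x\|_\varphi^2=\varphi\{x,x,u\}.$$
Here $u\in E^{**}$ is any norm-one element with $\varphi(u)=\|\varphi\|$; the value does not depend on $u$. See [PR2] for the first kind and [BF] for the second. When $\|\varphi\|=1$, the second is the special case $\omega(S)=\varphi(S^{**}u)$ of the first.

For a bounded bilinear form $V$, let $\gamma_2(V)$ be the infimum of $\|S\|\|R\|$ over all representations $V(x,y)=\langle Sx,Ry\rangle$, where $S$ is linear, $R$ is conjugate-linear, and both take values in a Hilbert space.

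### Previously known results

Grothendieck conjectured that bilinear forms on C\*-algebras factor through Hilbert spaces. This was proved by Pisier [P] under an approximation hypothesis, and by Haagerup [H] in general. Haagerup found states $f_i,g_i$ with
$$|V(x,y)|\le\|V\|\big(f_1(xx^*)+f_2(x^*x)\big)^{1/2}\big(g_1(yy^*)+g_2(y^*y)\big)^{1/2}.\tag{2}$$
Hence $\gamma_2(V)\le2\|V\|$. Haagerup and Itoh [HI] showed that the constant in (2) is optimal.

For JB\*-triples, Barton and Friedman [BF] announced that for each operator $T$ into a Hilbert space, and for each bilinear form $V$, there are norm-one functionals with
$$\|Tx\|\le k\|T\|\,\|x\|_\varphi,\tag{3}$$
$$|V(x,y)|\le K\|V\|\,\|x\|_\varphi\|y\|_\psi .\tag{4}$$
Their constants, as quoted in [HKPP], were $k=\sqrt2$ and $K\le3+2\sqrt2$. The proof had a gap. The subsequent results are as follows.

* Peralta and Rodríguez Palacios [PR1] proved (4) for $K>4(1+2\sqrt3)$, with each seminorm replaced by one of the form $(\|\cdot\|_{\varphi_1}^2+\varepsilon\|\cdot\|_{\varphi_2}^2)^{1/2}$.
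* Hamhalter, Kalenda, Peralta and Pfitzner [HKPP] proved (3) for $k>2$ and (4) for $K>8(1+2\sqrt3)\approx35.7$, using the structure theory of JBW\*-triples.
* Kalenda, Peralta and Pfitzner [KPP] proved (3) for $k>\sqrt2$ in the case of JB\*-algebras. They left open both the case of general triples and the endpoint $k=\sqrt2$.

We know of no version of the bilinear inequality for general JB\*-triples, proved or announced, with a constant below $3+2\sqrt2$.

### New results

**Theorem A.** *Let $V$ be a bounded bilinear form on a product $E\times F$ of JB\*-triples. There are $\omega\in\mathcal S(E)$ and $\omega'\in\mathcal S(F)$ such that*
$$|V(x,y)|\le2\|V\|\,\|x\|_\omega\|y\|_{\omega'}\qquad(x\in E,\ y\in F).$$
*Equivalently, for all finite families,*
$$\Big|\sum_jV(x_j,y_j)\Big|\le2\|V\|\,\Big\|\sum_jL(x_j,x_j)\Big\|^{1/2}\Big\|\sum_jL(y_j,y_j)\Big\|^{1/2}.$$
*In particular, $\gamma_2(V)\le2\|V\|$.*

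In a unital C\*-algebra, $2\|x\|_\omega^2=f_1(xx^*)+f_2(x^*x)$, where $f_1,f_2$ are the restrictions of $\omega$ to left and right multiplications. So Theorem A contains (2) with no loss in the constant. The next result shows that no other choice of Hilbertian seminorms dominated by the norm can do better.

**Theorem B.** *There are bilinear forms $V_r$ on finite-dimensional C\*-algebras with $\gamma_2(V_r)/\|V_r\|\to2$.*

Thus the best Hilbert space factorization constant is exactly 2, both for C\*-algebras and for JB\*-triples. This appears to be new even for C\*-algebras. The forms $\langle Tx,T(y^*)\rangle$ given by the Haagerup–Itoh operators satisfy $\gamma_2(V)=\|V\|$, so they do not show it.

**Theorem C.** *For all JB\*-triples:*

1. *Inequality (3) holds for every $k>\sqrt2$. If the triple is a dual space and $T$ is weak\*-to-weak continuous, then $\varphi$ can be taken in the predual.*
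2. *Inequality (4) holds for every $K>3$.*

**Theorem D.** *Let $M$ be the hyperfinite II$_1$ factor. There is a weak\*-to-weak continuous operator $T:M\to\ell_2$ of norm one with the following property. If $A\subset M$ is any weak\*-dense C\*-subalgebra, including $M$ itself, then no norm-one $\varphi,\psi\in A^*$ satisfy*
$$|\langle Tx,Ty\rangle|\le2\|x\|_\varphi\|y\|_\psi\qquad(x,y\in A).\tag{5}$$
*In particular, (3) fails for $k=\sqrt2$, and (4) fails for $K=2$.*

**Theorem E.** *For bilinear forms $V$ on products of JB\*-algebras, and for operators $T$ from a JB\*-algebra into a Hilbert space, there are states such that, respectively,*
$$|V(x,y)|\le4\|V\|\,f(x\circ x^*)^{1/2}g(y\circ y^*)^{1/2},\qquad \|Tx\|\le2\|T\|\,f(x\circ x^*)^{1/2}.$$
*Both constants are optimal, already for finite-dimensional C\*-algebras.*

The second inequality in Theorem E is [KPP, Theorem 6.3]; its optimality is new.

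Theorems C, D and E answer all six questions of [KPP]: Questions 1.1, 1.2, 7.1, 7.4, 8.1 and 8.7. We do not determine the infimum of the admissible constants in (4). Our results place it in $[2,3]$.

**Sources of the ideas.** The use of random sums, fourth moments and complex interpolation in Section 3 goes back to [P, H]; see also [NRV]. Our main new ingredient is a sharp fourth-moment inequality, Lemma 3.2, which needs no associative product and no classification. Fermionic examples originate in [HI, HM]. The distinction between coordinate vectors and spread vectors in Section 4 adapts an idea of Briët, Regev and Saket [BRS]. The perturbation in Section 5 is of a kind familiar from the theory of norm-attaining operators [L, S].

## 2. Preliminaries

We use the following known facts. For (F1) see [BD]; for (F2) and (F3) see [K, CR].

**(F1)** If $S\in B(E)$ is hermitian, then $\{\omega(S):\omega\in\mathcal S(E)\}$ is the convex hull of its spectrum, and $\|S\|=\max_\omega|\omega(S)|$.

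**(F2)** The triple product is contractive. It extends to a separately weak\*-continuous product making $E^{**}$ a JB\*-triple. If $e,f$ are tripotents, meaning $\{e,e,e\}=e$ and $\{f,f,f\}=f$, and if $\{e,e,f\}=0$, then $L(e,f)=0$.

**(F3)** The closed subtriple generated by $x\ne0$ is isometrically isomorphic to $C_0(\Sigma)$ with the product $f\bar gh$. Here $\Sigma\subset(0,\|x\|]$, the set $\Sigma\cup\{0\}$ is compact, and $x$ corresponds to the function $t\mapsto t$.

**(F4)** Let $M$ be a JBW\*-triple, that is, a JB\*-triple that is a dual space. If a weak\*-to-weak continuous operator $T$ from $M$ into a Hilbert space attains its norm, then (3) holds with $k=\sqrt2$ and a norm-one $\varphi\in M_*$. This is the valid part of the argument in [BF]; see [PR1, Lemma 3].

**(F5)** For each bounded bilinear form $V$ on JB\*-triples, there are states and some finite $C$ with $|V(x,y)|\le C\|x\|_\omega\|y\|_{\omega'}$. This follows from either of the bilinear results of [PR1] and [HKPP] quoted above.

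By (F1) and (F2), $(x,y)\mapsto\omega(L(x,y))$ is a positive semidefinite sesquilinear form, and $\|x\|_\omega\le\|x\|$. For a finite family $\mathbf x=(x_j)$ put $D_{\mathbf x}=\sum_jL(x_j,x_j)$. Then
$$\|D_{\mathbf x}\|=\max_{\omega\in\mathcal S(E)}\sum_j\|x_j\|_\omega^2.\tag{6}$$

The next lemma is a standard separation argument.

**Lemma 2.1.** *For a bilinear form $V$ on $E\times F$ and $C\ge0$, the following are equivalent.*

(a) *There are states with $|V(x,y)|\le C\|x\|_\omega\|y\|_{\omega'}$ for all $x,y$.*

(b) *For all finite families, $|\sum_jV(x_j,y_j)|\le C\|D_{\mathbf x}\|^{1/2}\|D_{\mathbf y}\|^{1/2}$.*

*Proof.* Cauchy–Schwarz gives (a)⇒(b). Assume (b). The functions
$$(\omega,\omega')\mapsto\tfrac C2\big(\omega(D_{\mathbf x})+\omega'(D_{\mathbf y})\big)-\operatorname{Re}\sum_jV(x_j,y_j)$$
form a convex cone of continuous affine functions on the compact convex set $\mathcal S(E)\times\mathcal S(F)$. Each has a nonnegative maximum, by (6).

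Separate this cone from the open cone of strictly negative continuous functions. This gives a probability measure against which every function in our cone has nonnegative integral. At its barycentre,
$$\operatorname{Re}V(x,y)\le\tfrac C2\big(\|x\|_\omega^2+\|y\|_{\omega'}^2\big).$$
Replace $(x,y)$ by $(te^{i\theta}x,t^{-1}y)$ and optimize. ∎

## 3. Proof of Theorem A

For $\operatorname{Re}z>0$, let $x^{[z]}$ be the element corresponding to $t^z$ in (F3), with $0^{[z]}=0$. The map $z\mapsto x^{[z]}$ is holomorphic, and $\|x^{[z]}\|=\|x\|^{\operatorname{Re}z}$. Define
$$m_\omega(x)=\omega\big(L(\{x,x,x\},x)\big).$$

**Lemma 3.1.** *If $\operatorname{Re}z=2$, then $\|x^{[z]}\|_\omega^2=m_\omega(x)$. In particular, $m_\omega(x)\ge0$.*

*Proof.* Since $t^z\overline{t^z}=t^3\cdot t$, it suffices to show that $L(f_1,g_1)=L(f_2,g_2)$ on $E$ whenever $f_1\bar g_1=f_2\bar g_2$ in $C_0(\Sigma)$.

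By (F2), $C_0(\Sigma)^{**}$ is a subtriple of $E^{**}$. It contains the bounded Borel functions. Partition $\Sigma$ into finitely many nonempty Borel sets $B_i$ on which all four functions oscillate by at most $\varepsilon$, and choose $t_i\in B_i$. The indicators $e_i=1_{B_i}$ are tripotents, and $L(e_i,e_j)=0$ for $i\ne j$. Hence, in operator norm,
$$L(f_k,g_k)=\sum_if_k(t_i)\overline{g_k(t_i)}\,L(e_i,e_i)+O(\varepsilon)\qquad(k=1,2).$$
The sum does not depend on $k$. Let $\varepsilon\to0$. ∎

**Lemma 3.2 (fourth moment).** *Let $X=\sum_jg_jx_j$, where the $g_j$ are independent standard complex Gaussians, and put $D=D_{\mathbf x}$. For every $\omega\in\mathcal S(E)$,*
$$\mathbb E\,m_\omega(X)\le2\|D\|\,\omega(D).$$

*Proof.* We have $\mathbb E\,g_i\bar g_jg_k\bar g_l=\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}$. The triple product is symmetric in its outer variables, so the two pairings contribute equally:
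$$\mathbb E\,L(\{X,X,X\},X)=2\sum_kL(Dx_k,x_k).\tag{7}$$

Put $U_t=e^{itD}$ for real $t$. By (1),
$$[D,L(x,y)]=L(Dx,y)-L(x,Dy).$$
So $t\mapsto U_{-t}L(U_tx,U_ty)U_t$ has derivative zero. It follows that
$$\sum_kL(U_tx_k,U_tx_k)=U_tDU_{-t}=D.$$
Thus $\sum_k\|U_tx_k\|_\omega^2=\omega(D)$ for every real $t$.

Now consider the entire function
$$f(z)=\sum_k\omega\big(L(e^{izD}x_k,x_k)\big).$$
It has exponential type at most $\|D\|$. By Cauchy–Schwarz and the preceding identity, $|f(t)|\le\omega(D)$ on the real line. Bernstein's inequality states that an entire function of exponential type at most $\sigma$ satisfies $|f'(0)|\le\sigma\sup_{\mathbb R}|f|$. Therefore
$$\Big|\sum_k\omega(L(Dx_k,x_k))\Big|=|f'(0)|\le\|D\|\,\omega(D).$$
Combine this with (7). ∎

**Proof of Theorem A.** Let $C$ be the least constant in Lemma 2.1(b). It is finite by (F5). Choose $\omega,\omega'$ satisfying Lemma 2.1(a) with this $C$.

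Fix nonzero $x,y$ and $0<\delta<1$. The function $G(z)=V(x^{[z]},y^{[z]})$ is holomorphic and bounded on the strip $\delta\le\operatorname{Re}z\le2$. On the left edge, $|G|\le\|V\|(\|x\|\|y\|)^\delta$. On the right edge, Lemma 3.1 gives $|G|\le C\,m_\omega(x)^{1/2}m_{\omega'}(y)^{1/2}$. Apply the three-lines theorem at $z=1$ and let $\delta\to0$. We obtain
$$|V(x,y)|^2\le\|V\|\,C\,m_\omega(x)^{1/2}m_{\omega'}(y)^{1/2}.\tag{8}$$

Take finite families with $\|D_{\mathbf x}\|,\|D_{\mathbf y}\|\le1$. Put $X=\sum g_jx_j$ and $Y=\sum\bar g_jy_j$. By (8), Cauchy–Schwarz and Lemma 3.2,
$$\Big|\sum_jV(x_j,y_j)\Big|^2=|\mathbb E\,V(X,Y)|^2\le\|V\|\,C\,\big(\mathbb E\,m_\omega(X)\big)^{1/2}\big(\mathbb E\,m_{\omega'}(Y)\big)^{1/2}\le2\|V\|\,C.$$
Taking the supremum gives $C^2\le2\|V\|C$. Hence $C\le2\|V\|$.

Finally, $V$ extends to a form of norm at most $2\|V\|$ on the Hilbert spaces defined by $\|\cdot\|_\omega$ and $\|\cdot\|_{\omega'}$. This gives a representation $V(x,y)=\langle Sx,Ry\rangle$ with $\|S\|\|R\|\le2\|V\|$. ∎

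## 4. Proof of Theorem B

Let $a_1,\dots,a_r\in M_{2^r}$ satisfy the canonical anticommutation relations (CAR):
$$a_ia_j+a_ja_i=0,\qquad a_ia_j^*+a_j^*a_i=\delta_{ij}1.$$
For $x=\sum_i(\alpha_ia_i+\beta_ia_i^*)$, put $b=\sum\alpha_i\beta_i$ and $h=\sum(|\alpha_i|^2+|\beta_i|^2)$. Then $x^2=b1$ and $x^*x+xx^*=h1$. So $x^*x$ and $xx^*$ commute, and their product is $|b|^21$. With $\operatorname{tr}$ the normalized trace, this gives
$$(|x|\pm|x^*|)^2=(h\pm2|b|)1,\qquad\operatorname{tr}|x|=\tfrac12\sqrt{h+2|b|},\qquad\operatorname{tr}(x^*x)=\tfrac h2.\tag{9}$$

Let $n=r^2$. For $z\in\ell_2(\mathbb Z_n)$ put $f_z(t)=\sum_jz_je^{2\pi ijt/n}$. Then $\mathcal Fz=n^{-1/2}f_z$ is the unitary Fourier transform.

Let $(s,t_1,\dots,t_r)$ be uniformly distributed on $\Omega=\mathbb Z_n^{r+1}$. Equip $A=\ell_\infty(\Omega;M_{2^r})$ with the trace $\tau=\mathbb E\operatorname{tr}$. Define $J:\ell_2(\mathbb Z_n)\to A$ by
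$$Jz=\frac1{\sqrt r}\sum_{i=1}^r\big(f_z(t_i)\,a_i+f_z(s-t_i)\,a_i^*\big).$$

**Lemma 4.1.** *The map $J$ is an isometry into $L_2(\tau)$, and the following hold.*

(i) *Each $Je_j$ is unitary.*

(ii) *If $\|z\|_2\le1$, then $\|Jz\|_{L_1}^2\le\frac12\big(\|z\|_2^2+\|z\|_\infty+r^{-1/2}\big)$.*

(iii) *$\|J\mathcal F^{\pm1}e_j\|_{L_1}\le\sqrt{2/r}$ for every $j$.*

*Proof.* Apply (9) at each point of $\Omega$. Here $\mathbb Eh=2\|z\|_2^2$, so $J$ is an isometry. For $z=e_j$ we have $h=2$ and $|b|=1$, which proves (i).

In general, $b=\frac1r\sum_if_z(t_i)f_z(s-t_i)$. Given $s$, the terms are independent, each with mean $\sum_jz_j^2e^{2\pi ijs/n}$. Also, $t_i$ and $s-t_i$ are independent and uniform. Hence
$$\mathbb E|b|^2\le\sum_j|z_j|^4+\frac{\|z\|_2^4}r.$$
For $\|z\|_2\le1$ this gives $\mathbb E|b|\le\|z\|_\infty+r^{-1/2}$. Now (9) and Jensen's inequality give (ii).

If $z=\mathcal F^{\pm1}e_j$, then $f_z$ is supported at a single point. So $Jz$ vanishes outside an event of probability at most $2r/n=2/r$. Cauchy–Schwarz gives (iii). ∎

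Let $P:A\to\ell_2(\mathbb Z_n)$ be the $L_2$-adjoint of $J$, and define the bilinear form
$$V_r(x,y)=\langle\mathcal FPx,P(y^*)\rangle.$$

**The bound $\gamma_2(V_r)\ge1$.** Suppose $V_r(x,y)=\langle Sx,Ry\rangle$. The linear maps $S_0z=SJz$ and $R_0z=R((Jz)^*)$ satisfy $R_0^*S_0=\mathcal F$. By (i), their Hilbert–Schmidt norms are at most $\sqrt n\|S\|$ and $\sqrt n\|R\|$. The trace norm of $\mathcal F$ is $n$, so $\|S\|\|R\|\ge1$.

**The bound $\|V_r\|\le\frac12+o(1)$.** Let $\|x\|,\|y\|\le1$, and put $u=Px$ and $v=P(y^*)$. All $o(1)$ terms below tend to zero as $r\to\infty$, uniformly in $x,y$. We have $\|u\|_2\le1$ and
$$|\langle u,z\rangle|,\ |\langle v,z\rangle|\le\|Jz\|_{L_1}\quad\text{for all }z.\tag{10}$$
By (iii), both $\|\mathcal Fu\|_\infty$ and $\|\mathcal F^{-1}v\|_\infty$ are at most $\sqrt{2/r}$.

Write $u=u'+u''$, where $u'$ consists of the coordinates of modulus greater than $r^{-1/4}$. Then $\|u'\|_{\ell_1}\le r^{1/4}$, so
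$$|\langle\mathcal Fu',v\rangle|\le r^{1/4}\sqrt{2/r}=o(1).$$

Since $\|u''\|_\infty\le r^{-1/4}$, (10) and (ii) give
$$\|u''\|_2^2=\langle u,u''\rangle\le\tfrac1{\sqrt2}\|u''\|_2+o(1).$$
Hence $\|u''\|_2\le1/\sqrt2+o(1)$. Moreover,
$$\|\mathcal Fu''\|_\infty\le\|\mathcal Fu\|_\infty+n^{-1/2}\|u'\|_{\ell_1}=o(1).$$
A second application of (10) and (ii) gives
$$|\langle\mathcal Fu'',v\rangle|\le\tfrac1{\sqrt2}\|u''\|_2+o(1)\le\tfrac12+o(1).$$

Thus $\liminf\gamma_2(V_r)/\|V_r\|\ge2$. Theorem A gives the reverse bound. ∎

## 5. Proof of Theorem C

**Part 1.** By passing to $T^{**}$, it suffices to treat a nonzero weak\*-to-weak continuous operator $T:M\to H$ on a JBW\*-triple. We make $T$ attain its norm by composing it with an operator on $H$ close to the identity. Unlike a general small perturbation of $T$, this changes each $\|Tx\|$ only by a small relative amount.

The image $Q$ of the closed unit ball of $M$ is convex, balanced and weakly compact. Stegall's variational principle [S] says that a bounded continuous real function on a closed bounded convex subset of a Hilbert space attains its maximum after an arbitrarily small linear perturbation. So, given $0<\delta<1$, there is $h\in H$ with $\|h\|<\delta$ such that
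$$c\mapsto\|c\|+\operatorname{Re}\langle c,h\rangle$$
attains its maximum on $Q$ at some $c_0$.

Since $Q$ is balanced, $\langle c_0,h\rangle\ge0$, and $c_0$ also maximizes $\|c\|+|\langle c,h\rangle|$. In particular, $c_0\ne0$. Define
$$Wc=c+\langle c,h\rangle\frac{c_0}{\|c_0\|}.$$
For $c\in Q$,
$$\|Wc\|\le\|c\|+|\langle c,h\rangle|\le\|c_0\|+\langle c_0,h\rangle=\|Wc_0\|.$$
Thus $WT$ attains its norm, and $\|W-I\|<\delta$. By (F4) there is a norm-one $\varphi\in M_*$ with
$$(1-\delta)\|Tx\|\le\|WTx\|\le\sqrt2(1+\delta)\|T\|\,\|x\|_\varphi\qquad(x\in M).$$
Taking $\delta$ small proves Part 1.

**Part 2.** Let $\|V\|=1$ and $K>3$. By Theorem A we may write $V(x,y)=\langle Sx,Ry\rangle$ with $\|S\|,\|R\|\le\sqrt2$. Let $\overline F$ be the conjugate space of $F$. On the JB\*-triple $E\oplus_\infty\overline F$, the map $T(x,y)=Sx+Ry$ is linear, and
$$4\operatorname{Re}V(x,y)\le\|T(x,y)\|^2=\|Sx\|^2+\|Ry\|^2+2\operatorname{Re}V(x,y).$$
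In particular, $\|T\|^2\le6$.

Every norm-one functional on $E\oplus_\infty\overline F$ has the form $\Phi(x,y)=\alpha\varphi(x)+\beta\overline{\psi(y)}$, where $\varphi,\psi$ have norm one, $\alpha,\beta\ge0$ and $\alpha+\beta=1$. Its seminorm is given by $\|(x,y)\|_\Phi^2=\alpha\|x\|_\varphi^2+\beta\|y\|_\psi^2$. Part 1, with $k^2=2K/3$, therefore yields
$$\operatorname{Re}V(x,y)\le K\big(\alpha\|x\|_\varphi^2+\beta\|y\|_\psi^2\big).$$
Replace $(x,y)$ by $(te^{i\theta}x,t^{-1}y)$ and optimize. Since $2\sqrt{\alpha\beta}\le1$, we obtain (4). ∎

## 6. Proof of Theorem D

We construct an operator that is injective on a corner of $M$. We then show that any seminorm $\|\cdot\|_\varphi$ satisfying (5) has a nonzero kernel in that corner.

### The factor

Let $\mathcal P$ be the unital \*-algebra generated by an infinite CAR sequence $a_1,a_2,\dots$. Let $\mathcal P^m$ be the subalgebra generated by the first $m$ terms. We use the Jordan–Wigner identification $\mathcal P^m=M_2^{\otimes m}$, in which $a_j^*a_j$ is a diagonal rank-one projection in the $j$th factor. Let $\mathcal P_k$ be the span of the monomials of degree $k$, where each $a_j$ has degree $1$ and each $a_j^*$ has degree $-1$.

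Let $\rho$ be the product state whose density on $\mathcal P^m$ is $3^{-m}2^{N_m}$, where $N_m=\sum_{j\le m}a_j^*a_j$. Since $N_mx=x(N_m-k)$ for $x\in\mathcal P_k\cap\mathcal P^m$, we have
$$\rho(xy)=2^{-k}\rho(yx)\qquad(x\in\mathcal P_k,\ y\in\mathcal P).\tag{11}$$
Also $\rho(a_i^*a_j)=\frac23\delta_{ij}$ and $\rho(a_ia_j^*)=\frac13\delta_{ij}$.

The state $\rho$ is faithful and normal on its GNS von Neumann algebra $\mathcal R$. Let $\mathcal R_k$ be the weak\* closure of $\mathcal P_k$, and put
$$M=\begin{pmatrix}\mathcal R_0&\mathcal R_1\\\mathcal R_{-1}&\mathcal R_0\end{pmatrix}\subset M_2(\mathcal R),\qquad\tau(x)=3\rho(x_{11})+\tfrac32\rho(x_{22}).$$
By (11), $\tau$ is a faithful normal finite trace. Let $p=1\otimes e_{11}$ and $q=1\otimes e_{22}$, so that $\tau(p)=3$ and $\tau(q)=\frac32$.

The algebra $\mathcal R_0$ is a factor. Indeed, it contains the unitaries $u$ that permute finitely many tensor factors, because these commute with $N_m$ for large $m$. For central $c\in\mathcal R_0$ and $b\in\mathcal P_0$, we have $\rho(cb)=\rho(c\,ubu^*)$. If $u$ moves $b$ to ever later tensor factors, then $ubu^*\to\rho(b)1$ weak\*. Hence $\rho(cb)=\rho(c)\rho(b)$, and $c$ is scalar.

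Since $\mathcal R_1\ne0$, it follows that $M$ is a factor. It is infinite-dimensional and is generated by an increasing sequence of finite-dimensional algebras. So it is the hyperfinite II$_1$ factor.

Write $(x|y)=\tau(y^*x)$. For $x\in\mathcal R_1$, write $\hat x=x\otimes e_{12}\in pMq$. The elements $v_j=\hat a_j$ are orthonormal.

### The operator

**Lemma 6.1.** *If $w\in\mathcal P_1\cap\mathcal P^m$ and $\|w\|\le\frac14$, then*
$$|(x|\hat w)|^2+\sum_{j>m}|(x|v_j)|^2\le\|x\|^2\qquad(x\in M).$$

*Proof.* By duality and homogeneity, it suffices to prove
$$\|\hat a+\zeta\hat w\|_{L_1}\le\sqrt{1+|\zeta|^2}$$
for $\zeta\in\mathbb C$ and finite sums $a=\sum_{j>m}f_ja_j$ with $\sum|f_j|^2=1$.

The CAR imply that $a^2=0$, that $e=aa^*$ is a projection, and that $a^*a=1-e$. Also $\rho(e)=\frac13$, so $\|\hat a\|_{L_1}=1$. The element $w$ anticommutes with $a$ and $a^*$, so it commutes with $e$. In particular, $ewa^*=0$.

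Put $b=e+\zeta wa^*\in\mathcal P_0$ and $c=a+\zeta ew\in\mathcal P_1$. Direct multiplication gives
$$a+\zeta w=bc-\zeta^2wa^*w,$$
$$b^*b=e+|\zeta|^2aw^*wa^*,\qquad cc^*=e+|\zeta|^2eww^*e.$$
Both $b^*b$ and $cc^*$ are at most $(1+|\zeta|^2/16)e$. So $b\otimes e_{11}$ and $\hat c$ each have squared $L_2$-norm at most $1+|\zeta|^2/16$. In addition, $\|\hat w\hat a^*\hat w\|_{L_1}\le1/16$. By Hölder's inequality,
$$\|\hat a+\zeta\hat w\|_{L_1}\le1+\tfrac18|\zeta|^2.$$

The triangle inequality also bounds this norm by $1+|\zeta|\,\|w\|\,\tau(q)\le1+\frac38|\zeta|$. These two bounds suffice, because $\frac38<\sqrt2-1$ and
$$\sqrt{1+t^2}\ge1+(\sqrt2-1)\min(t,t^2)\qquad(t\ge0).\qquad∎$$

Choose $w_m\in\mathcal P_1\cap\mathcal P^m$, for $m\ge1$, with $\|w_m\|\le\frac14$ and with linear span $\mathcal P_1$. For example, list the monomials of degree one, divide them by 4, and insert zeros where needed. Define
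$$Tx=\bigoplus_{m\ge1}2^{-m/2}\Big((x|\hat w_m),\ \big((x|v_j)\big)_{j>m}\Big).$$
By Lemma 6.1, $\|T\|\le1$. The coordinates of $T$ are normal, so $T$ is weak\*-to-weak continuous. The $\hat w_m$ span a weak\*-dense subspace of $pMq$, so **$T$ is injective on $pMq$**.

Fix $b\in\mathcal P_0$ and put $x_j=\widehat{ba_j}$. For large $j$, the element $b$ commutes with $a_j$ and $a_j^*$, and
$$(x_j|v_j)=\tfrac32\rho(ba_j^*a_j)=\rho(b).$$
For each fixed $m$, $(v_j|\hat w_m)\to0$. Dominated convergence in $m$ therefore gives
$$\langle Tx_j,Tv_j\rangle\longrightarrow\rho(b).\tag{12}$$
Taking $b=1$ shows that $\|T\|=1$. By Kaplansky's density theorem, $\|T|_A\|=1$ as well.

### The contradiction

Suppose that (5) holds on $A$.

*Step 1: reduction to normal functionals.* Apply Kaplansky's theorem in each variable in turn to extend (5) to $A^{**}$. The normal extension $A^{**}\to M$ of the inclusion identifies a central summand of $A^{**}$ with $M$. On that summand, $\|\cdot\|_\varphi$ is the seminorm of the restriction of $\varphi$, and likewise for $\psi$. So we may assume that (5) holds on $M$, with $\varphi,\psi$ normal and of norm at most one.

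Write $\varphi=\tau(d^*\,\cdot\,)$, and let $d=u|d|$ be the polar decomposition in $L_1(M)$. Put $h=|d^*|$ and $g=|d|$. Then
$$2\|x\|_\varphi^2=\tau(hxx^*)+\tau(gx^*x),\qquad\tau(h)=\tau(g)\le1.\tag{13}$$
The corners $h_{11}$ and $g_{22}$ are positive elements of $L_1(\mathcal R_0,\rho)$, with $\rho(h_{11})\le\frac13$ and $\rho(g_{22})\le\frac23$.

*Step 2: $h_{11}+g_{22}=1$.* We have $a_ja_j^*\to\frac13$ and $a_j^*a_j\to\frac23$ weak\*. Hence
$$2\|x_j\|_\varphi^2\longrightarrow\rho(h_{11}bb^*)+\rho(g_{22}b^*b).$$
The same computation for $\psi$ gives $\lim_j2\|v_j\|_\psi^2\le1$. So (5) and (12) imply
$$|\rho(b)|^2\le\rho(h_{11}bb^*)+\rho(g_{22}b^*b)\qquad(b\in\mathcal P_0).\tag{14}$$

Taking $b=1$ forces $\rho(h_{11})=\frac13$ and $\rho(g_{22})=\frac23$. Thus $\tau(hp)=\tau(gq)=1$, and so $h=php$ and $g=qgq$.

Next take $b=1+tc$, with $c=c^*\in\mathcal P_0$ and $t$ real. Equality holds in (14) at $t=0$, so the derivatives of the two sides agree there. This says that $\rho(c)=\rho((h_{11}+g_{22})c)$. Hence $h_{11}+g_{22}=1$.

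*Step 3: $h$ and $g$ are projections.* By Step 2, $h_{11}$ and $g_{22}$ lie between $0$ and $1$, and they have the same spectral projection $e_0$ for the interval $(0,1)$. The spectral projections of $|d^*|$ and $|d|$ for this interval are equivalent in $M$. Their traces are therefore equal:
$$3\rho(e_0)=\tfrac32\rho(e_0).$$
So $e_0=0$. Thus $h\le p$ and $g\le q$ are projections of trace one.

*Step 4.* The projections $p-h$ and $q-g$ have traces $2$ and $\frac12$. Since $M$ is a factor, there is a nonzero $x\in(p-h)M(q-g)$. By (13), $\|x\|_\varphi=0$. Then (5) with $y=x$ gives $Tx=0$. This contradicts the injectivity of $T$ on $pMq$.

Finally, (3) with $k=\sqrt2$ would give (5) with $\psi=\varphi$. Likewise, (4) with $K=2$, applied to the norm-one form $\langle Tx,T(y^*)\rangle$, would give (5), because $\|y^*\|_\psi=\|y\|_{\psi^*}$. ∎

## 7. Proof of Theorem E

In a JB\*-algebra, write $M_ay=a\circ y$. Then $L(x,y)=M_{x\circ y^*}+[M_x,M_{y^*}]$, so
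$$L(x,x)+L(x^*,x^*)=2M_{x\circ x^*}.$$
For $\omega\in\mathcal S(E)$, the functional $a\mapsto\omega(M_a)$ is therefore positive, and it has norm at most one. Hence it is dominated by a state $f$, and $\|x\|_\omega^2\le2f(x\circ x^*)$. The bilinear inequality now follows from Theorem A. The inequality for $T$ is [KPP, Theorem 6.3].

**Optimality of 4.** Suppose the bilinear inequality holds with constant $C$. With $V_r$ and $A$ as in Section 4, apply it to the form $(x,y)\mapsto V_r(x_{12},y_{12})$ on $M_2(A)$. This form has norm $\|V_r\|$. For $x=a\otimes e_{12}$ we have $\|x\circ x^*\|=\|a\|^2/2$. Consequently,
$$1\le\gamma_2(V_r)\le\tfrac C2\|V_r\|\le\tfrac C4+o(1),$$
and so $C\ge4$.

**Optimality of 2.** We place the Haagerup–Itoh example in an off-diagonal corner. Let $\Lambda^k=\Lambda^k\mathbb C^{2k+1}$ and $A=B(\Lambda^k\oplus\Lambda^{k+1})$. For $1\le j\le2k+1$, let $c_j\in A$ act by $\xi\mapsto e_j\wedge\xi$ on $\Lambda^k$ and by zero on $\Lambda^{k+1}$.

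The sums $\sum c_j^*c_j$ and $\sum c_jc_j^*$ are $k+1$ times the projections onto $\Lambda^k$ and $\Lambda^{k+1}$, respectively. Thus
$$\sum_jc_j\circ c_j^*=\tfrac{k+1}2\,1.$$
For each unit vector $\alpha$, the element $\sum\alpha_jc_j$ is a partial isometry of rank $d=\binom{2k}k$. So the operator $Tx=\big(\operatorname{Tr}(c_j^*x)/d\big)_j$ has norm one, and $Tc_j=e_j$.

If $\|Tx\|\le Cf(x\circ x^*)^{1/2}$ for a state $f$, then squaring and summing over the $c_j$ gives $2k+1\le C^2(k+1)/2$. Letting $k\to\infty$ shows that any universal constant $C$ is at least 2. ∎
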